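\documentclass{amsart}

\usepackage{hyperref}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Burrows--Wheeler runs and the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number $r$ of runs in the Burrows--Wheeler transform of a word of length $n$ can change when the word is reversed, when its alphabet is reordered, or when one letter is edited. A theorem of Kempa and Kociumaka limits the change to a factor $O(\log^2 n)$, while examples built from Fibonacci words exhibit only a factor $\Omega(\log n)$. We close this gap: for each of the three operations the worst possible factor is $\Theta(\log n)$. More precisely, if the word has $\sigma$ distinct letters, then reversal and reordering produce at most $8r(\log_\phi(\sigma n/r)+4)$ runs, where $\phi$ is the golden ratio, and an edit produces at most fifty times this bound. For reversal, we show that $O(r\log n)$ is optimal for every $r$ up to $n/\log n$.
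\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Burrows--Wheeler transform, Golden ratio, Lyndon word, Fibonacci word, Special factor, Sensitivity

\section{Introduction}

The Burrows--Wheeler transform of a word lists the last letters of its conjugates, taken in lexicographic order~\cite{BW}. It was designed for data compression, and its number $r$ of runs now governs the size of text indexes for repetitive data~\cite{GNP}. This number depends on the direction in which the word is read and on the order of the letters, and a single edit can disturb it. It is therefore natural to ask by what factor it can change.

The best answer known to us comes from Kempa and Kociumaka~\cite{KK}. They bounded $r$ in terms of a measure $\delta$ of factor complexity that is insensitive to all three operations. For words of length $n$ this gives a factor $O(\log r\log n)$, and so $O(\log^2n)$ in general; see~\cite{KK} for reversal, \cite{BGT} for reordering, and~\cite{AFI} for edits. Their inequality is tight, so a better answer cannot come from $\delta$ alone. In the other direction, Giuliani et al.\ used Fibonacci words to obtain a factor $\Omega(\log n)$ for reversal~\cite{GILPST} and for edits~\cite{GILRSU}. We prove in Corollary~\ref{cor:all} that $\Theta(\log n)$ is the true order in all three cases.

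The golden ratio in our bounds also appears in Saari's theorem~\cite{Saari} that a Lyndon word of length $n$ has at least $\lceil\log_\phi n\rceil+1$ distinct Lyndon factors, where $\phi=(1+\sqrt5)/2$. His proof splits the word in two and compares the parts with consecutive Fibonacci numbers: either one part is long, or both are fairly long and both contribute. Our proof applies a similar split $1=\phi^{-1}+\phi^{-2}$ to the occurrences of a factor. Call a letter dominant if it precedes more than a fraction $\phi^{-1}$ of them. Extending the factor by a nondominant letter divides the number of occurrences by at least $\phi$. So does a change of the dominant letter, since the new one comes from a share smaller than $\phi^{-2}$. Every boundary between runs can be charged to one of these two events.

This yields Theorem~\ref{thm:main}, which determines $r$ up to one logarithm from a quantity $\chi$ that depends neither on the direction nor on the order. The bound for reversal and reordering follows in Corollary~\ref{cor:rev}, and Theorem~\ref{thm:opt} shows that it is optimal for reversal over the whole range of $r$. For edits we prove in Theorem~\ref{thm:edit} that $\chi$ changes by at most a constant factor.

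\section{Preliminaries}

Our terminology follows~\cite{Lothaire}. The alphabet is totally ordered. The positions of a word $S$ are numbered from $0$. We write $S[i]$ for the letter in position $i$, $S[i,j)$ for the word in positions $i,\dots,j-1$, and $S^R$ for the reversal of $S$. A \emph{Lyndon word} is a primitive word that is smaller than its other conjugates. We put $\log_\phi^+x=\max(0,\log_\phi x)$.

Let $w$ be a word of length $n\geq1$ with $\sigma$ distinct letters. Sort its $n$ conjugates and write down their last letters. The result is the \emph{Burrows--Wheeler transform} of $w$, and $r(w)$ is its number of \emph{runs}, that is, maximal blocks of equal letters. Thus $\sigma\leq r(w)\leq n$. Passing to a conjugate or to a power of $w$ does not change $r(w)$. Some authors first append an end marker $\$$. Our upper bounds cover that convention too, since $w^R\$$ is a conjugate of $(w\$)^R$ and an edit of $w$ is an edit of $w\$$.

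Throughout, a \emph{factor of $w$} is a finite word that occurs in $w^\omega=www\cdots$. Let $f(u)$ be the number of positions $0\leq i<n$ of $w^\omega$ at which $u$ begins. Then
\[
f(u)=\sum_a f(au)=\sum_c f(uc),
\]
where the sums run over letters. If no word in a set is a prefix of another, or if none is a suffix of another, then the sum of $f$ over the set is at most $n$.

If $au$ is a factor, then $a$ is a \emph{left letter} of $u$. A factor with two or more left letters is \emph{left special}. \emph{Right letters} and \emph{right special} factors are defined symmetrically. All factors of length $n$ contain the same letters with the same multiplicities, so special factors have length at most $n-2$.

A \emph{right branch} is a factor $uc$, with $c$ a letter, such that $u$ is right special. It is \emph{maximal} if it is not a proper suffix of another right branch. A \emph{left branch} is a factor $au$ such that $u$ is left special, and it is \emph{maximal} if it is not a proper prefix of another left branch. Let $\chi_R(w)$ and $\chi_L(w)$ count the maximal right and left branches, and put
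\[
\chi(w)=\chi_L(w)+\chi_R(w).
\]
This number is unchanged by conjugation, by reversal, and by reordering the alphabet. Two suffixes of one word are suffixes of one another in some order. Hence a set of right branches in which none is a suffix of another has at most $\chi_R(w)$ elements. The same holds for left branches, prefixes, and $\chi_L(w)$.

The factors of length at most $n$ form a tree in which $u$ is the parent of $uc$. Its leaves are the distinct conjugates of $w$, and the only left letter of a leaf is its last letter. In lexicographic order, the leaves below any node are consecutive. The number of pairs of adjacent leaves with different left letters is $r(w)-1$.

\begin{lemma}[Fine and Wilf~\cite{FW}]\label{lem:fw}
A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.
\end{lemma}

We use it through the following standard consequence.

\begin{lemma}\label{lem:occ}
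Let $s_1<\dots<s_k$, with $k\geq2$, be the starting positions of consecutive occurrences of a word $y$ in a word $S$. If $s_k-s_1\leq|y|$, then all differences $s_{i+1}-s_i$ equal one number $q$, and $S[s_1,s_k+|y|)$ has period $q$.
\end{lemma}
\begin{proof}
Two successive differences $d,d'$ are periods of $y$ with $d+d'\leq|y|$, so $g=\gcd(d,d')$ is a period of $y$. The two occurrences at distance $d$ overlap in at least $g$ letters, so their union has period $g$. It therefore contains an occurrence at distance $g$ from the first, and $d=g$. Likewise $d'=g$. The last claim follows because each occurrence is the previous one shifted by $q\leq|y|$.
\end{proof}

The next lemma is needed only for the lower bounds.

\begin{lemma}[Giuliani et al.~\cite{GILPST,GILRSU}]\label{lem:fib}
For all large $N$ there is a binary word $x$ with $|x|\leq N$, $r(x)=O(1)$, and $r(x^R)=\Omega(\log N)$. There is also a binary word $x$ with $|x|\leq N$ and $r(x)=O(1)$ that one edit turns into a word with $\Omega(\log N)$ runs.
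\end{lemma}

\section{Runs of reversed words}

We fix a word $w$ of length $n$ with $\sigma$ distinct letters.

\begin{lemma}\label{lem:lower}
We have $\chi(w)\leq4(r(w)-1)$.
\end{lemma}
\begin{proof}
For a factor $u$ with $|u|<n$, form the bipartite graph on the left letters and the right letters of $u$ in which $a$ is joined to $c$ when $auc$ is a factor. Let $\kappa(u)$ be its number of components.

List the children of $u$ in order. For at least $\kappa(u)-1$ pairs of successive children $uc,uc'$, the letters $c$ and $c'$ lie in different components. The last leaf below $uc$ and the first leaf below $uc'$ are then adjacent and have different left letters. Their longest common prefix is $u$, so no pair of leaves is counted twice, and
\[
\sum_u(\kappa(u)-1)\leq r(w)-1.
\]

Let $uc$ be a maximal right branch. If $auc$ is a factor, then $au$ is not right special, so $c$ is the only neighbour of $a$. Thus $c$ is the only right letter in its component. Since $u$ is right special, $\kappa(u)\geq2$. Hence at most $\kappa(u)\leq2(\kappa(u)-1)$ maximal right branches have the form $uc$, and $\chi_R(w)\leq2(r(w)-1)$. Exchanging the two sides of each graph gives the same bound for $\chi_L(w)$.
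\end{proof}

For the opposite inequality we label the tree. A letter $a$ is \emph{dominant} at $u$ if
\[
f(au)>f(u)/\phi.
\]
Since $1/\phi>1/2$, a node has at most one dominant letter. If it has one, that letter is its label. Otherwise the node inherits the label of its parent, or receives an arbitrary label if it is the root. A node that is not left special, and in particular every leaf, is labelled by its only left letter.

A \emph{change} is a node whose label differs from that of its parent. The label of a change is always dominant at it.

\begin{lemma}\label{lem:changes}
If there are $K$ changes, then $r(w)\leq2K+1$.
\end{lemma}
\begin{proof}
Suppose that two adjacent leaves have different labels. The path between them contains a change $v$ such that exactly one of the two leaves lies in the subtree of $v$. The pair thus straddles an end of the interval of leaves in that subtree. Each such interval has two ends.
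\end{proof}

The \emph{weight} of a change $uc$ is $f(uc)$ if $uc$ is left special, and $f(u)$ if it is not.

\begin{lemma}\label{lem:golden}
For every $k\geq0$, at most $\min(\chi(w),\,2\sigma n/\phi^k)$ changes have weight in the interval $[\phi^k,\phi^{k+1})$.
\end{lemma}
\begin{proof}
We count the two kinds of changes separately.

\emph{Case (i): changes that are left special.} Let $v$ and $v'$ be changes, with $v$ a proper prefix of $v'$. Let $v''$ be the first change after $v$ on the path to $v'$. The dominant letters $a$ at $v$ and $b$ at $v''$ are different, and therefore
\[
f(v')\leq f(v'')<\phi f(bv'')\leq\phi f(bv)\leq\phi\bigl(f(v)-f(av)\bigr)<(\phi-1)f(v)=f(v)/\phi.
\]
So among the left special changes with weight in $[\phi^k,\phi^{k+1})$, none is a prefix of another. Their weights add up to at most $n$, so there are at most $n/\phi^k$ of them. Placing a left letter in front of each gives left branches of which none is a prefix of another, so there are also at most $\chi_L(w)$ of them.

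\emph{Case (ii): changes that are not left special.} Let $uc$ be such a change, and let $b$ be its only left letter. As $b$ is not the label of $u$, it is not dominant at $u$:
\begin{equation}\label{eq:light}
f(bu)\leq f(u)/\phi.
\end{equation}
In particular $u$ has another left letter $a$, and $auc$ is not a factor. Hence $u$ has a right letter other than $c$, and $uc$ is a right branch.

If $uc$ is a proper suffix of another such change $u'c$, then $bu$ is a suffix of $u'$, and \eqref{eq:light} gives $f(u')\leq f(u)/\phi$. So among these changes with weight in $[\phi^k,\phi^{k+1})$, none is a suffix of another, and there are at most $\chi_R(w)$ of them. For each fixed last letter $c$, their weights add up to at most $n$. Hence there are also at most $\sigma n/\phi^k$ of them.

Adding the two cases proves the claim.
\end{proof}

\begin{theorem}\label{thm:main}
Let $w$ be a word of length $n$ with $\sigma$ distinct letters, and let $m>0$ satisfy $m\geq\chi(w)$. Then, for every order of the alphabet,
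\[
\frac{\chi(w)}4+1\leq r(w)\leq2m\Bigl(\log_\phi^+\frac{2\sigma n}{m}+4\Bigr)+1.
\]
\end{theorem}
\begin{proof}
The first inequality is Lemma~\ref{lem:lower}. Put $k_0=\lceil\log^+_\phi(2\sigma n/m)\rceil$. By Lemma~\ref{lem:golden}, the number of changes is at most
\[
k_0m+\sum_{k\geq k_0}\frac{2\sigma n}{\phi^k}\leq m(k_0+\phi^2)\leq m\Bigl(\log_\phi^+\frac{2\sigma n}{m}+4\Bigr).
\]
Now apply Lemma~\ref{lem:changes}.
\end{proof}

\begin{corollary}\label{cor:rev}
Let $w$ have length $n$, $\sigma$ distinct letters, and $r=r(w)$. For every order of the alphabet, the transforms of $w$ and of $w^R$ have at most
\[
8r\Bigl(\log_\phi\frac{\sigma n}{r}+4\Bigr)\leq8r(\log_\phi n+4)
\]
runs.
\end{corollary}
\begin{proof}
This is clear if $\sigma=1$. Otherwise $\sigma n/(2r)\geq1$. Since $\chi(w^R)=\chi(w)\leq4r$, we may apply Theorem~\ref{thm:main} with $m=4r$ to both words and any order. The final $+1$ is absorbed by the saving $8r\log_\phi2$. The last inequality holds because $\sigma\leq r$.
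\end{proof}

\begin{remark}
The proof uses only that the leaves below each node are consecutive. Theorem~\ref{thm:main} therefore remains true if every node orders its children by a rule of its own.
\end{remark}

Over a fixed alphabet the factor in Corollary~\ref{cor:rev} is $O(\log(2n/r))$. The next lemma shows that the dependence on $\sigma$ cannot be dropped.

\begin{lemma}\label{lem:tree}
For every $d\geq1$ there is a word $x$ of length $(d+2)2^d$ such that
\begin{enumerate}
\item[(i)] $r(x)\leq4\cdot2^d$ for every order of its letters;
\item[(ii)] $r(x^R)\geq(d-1)2^d$ for some order;
\item[(iii)] $r(x^R)\leq4\cdot2^d$ for some other order.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a letter $[p]$ for each binary word $p$ of length at most $d$, and a letter $a_y$ for each binary word $y=y_1\cdots y_d$. Let $x$ be a product of the $2^d$ blocks
\[
a_y\,[\varepsilon]\,[y_1]\,[y_1y_2]\cdots[y_1\cdots y_d].
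\]
Conjugates with the same first letter are consecutive, so we may count runs letter by letter. In $x$, each of the fewer than $2\cdot2^d$ letters $[p]$ with $p\neq\varepsilon$ has a single left letter. Only $2\cdot2^d$ conjugates begin with the remaining letters. This proves~(i).

Let $|p|=i<d$. The conjugates of $x^R$ that begin with $[p]$ correspond to the $2^{d-i}$ words $y$ with prefix $p$. They agree until the letter $a_y$, so they are sorted as the letters $a_y$ are. Their last letters are $[p\,y_{i+1}]$.

If the $a_y$ are ordered lexicographically by $y^R$, these last letters alternate. The number of boundaries between runs is then at least $\sum_{i<d}2^i(2^{d-i}-1)>(d-1)2^d$, which proves~(ii). If the $a_y$ are ordered lexicographically by $y$, each of these $2^d-1$ letters $[p]$ contributes at most two runs. The other $2\cdot2^d$ letters occur once each, and (iii) follows.
\end{proof}

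\begin{theorem}\label{thm:opt}
Let $n$ be large and $1\leq m\leq n/\log_2n$. There is a word $w$ with $|w|=O(n)$, $r(w)=O(m)$, and $r(w^R)=\Omega(m\log n)$, where the implied constants are absolute.
\end{theorem}
\begin{proof}
If $m>\sqrt n$, use Lemma~\ref{lem:tree} with $d=\lfloor\log_2m\rfloor$.

Suppose that $m\leq\sqrt n$. Apply Lemma~\ref{lem:fib} with $N=\lfloor n/m\rfloor$, and let $L$ be the Lyndon conjugate of the primitive root of the word obtained. Then $r(L)=O(1)$ and $r(L^R)=\Omega(\log n)$. Let $L_1,\dots,L_m$ be order-preserving copies of $L$ over disjoint alphabets, each letter of $L_i$ being greater than each letter of $L_{i+1}$. Let $\$$ be a smallest letter, and put
\[
w=L_1^2L_2^2\cdots L_m^2\,\$.
\]

The conjugates of $w$ that start within $L_i^2$ are consecutive. Each begins with a nonempty suffix of $L_i^2$, followed by a letter smaller than all letters of $L_i$. Let $u$ and $v$ be two such suffixes with $uL_i^\omega<vL_i^\omega$. Then $v$ is not a proper prefix of $u$, because no tail of $L_i^\omega$ is smaller than $L_i^\omega$. Hence the conjugate belonging to $u$ precedes the one belonging to $v$. So the last letters of these conjugates spell the transform of $L_i$ with every letter doubled, except in one place. It follows that $r(w)\leq m(r(L)+2)+1$.

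On the other hand, the distinct conjugates of $L_i^R$ occur in $(L_i^2)^R$ at positions $1,\dots,|L|$, each preceded by its last letter. Thus the transform of $L_i^R$ is a subsequence of the transform of $w^R$. The alphabets are disjoint, so $r(w^R)\geq m\,r(L^R)$.
\end{proof}

\section{Runs of edited words}

An \emph{edit} inserts, deletes, or replaces one letter. Our goal is to show that an edit multiplies $\chi$ by at most a constant.

Let the nonempty words $w$ and $w'$ differ by an edit. After passing to conjugates, we have $w=tz$ and $w'=tz'$ with $|z|,|z'|\leq1$. If $t$ is empty, then $\chi(w')=0$, so we assume it is not. Put
\[
S=tz't\qquad\text{and}\qquad\pi=|t|.
\]
A branch of $w'$ has length at most $|w'|-1\leq|t|$, so it occurs in $S$.

Call a word \emph{old} if it is a factor of $w$, and \emph{new} otherwise. Every old word extends to an old word on either side. Since $t$ is old, every occurrence of a new word in $S$ covers position $\pi$. A \emph{defect} is a new word occurring in $S$ that contains no shorter new word. An occurrence of a defect cannot lie inside another such occurrence. In particular, different defects never start, and never end, at the same position.

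\begin{lemma}\label{lem:defects}
There are at most $3\chi(w)+1$ defects.
\end{lemma}
\begin{proof}
At most one defect is a letter. For each other defect fix an occurrence $S[s,e)$. By left--right symmetry, it suffices to show that at most $3\chi_R(w)$ of these occurrences satisfy
\begin{equation}\label{eq:side}
e-1-\pi\leq\pi-s.
\end{equation}

Write such a defect as $avb$ with letters $a,b$. The old word $av$ has a right letter in $w$, and this letter is not $b$. As $vb$ is old, $vb$ is a right branch of $w$. Assign the defect to a maximal right branch of $w$ that ends in $vb$. We show that each maximal right branch receives at most three defects.

Fix one, and extend it to a left-infinite word $Z$ all of whose finite parts are old. If $S[s,e)$ is assigned to it, then the longest common suffix of $Z$ and $S[0,e)$ is exactly $S[s+1,e)$.

Let $S[s_0,e_0)$ be a shortest assigned defect, and put $y=S[s_0+1,e_0)$. Every assigned defect $S[s,e)$ ends in $y$, and
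\[
\pi<e\leq\pi+|y|+1.
\]
Indeed, this is clear if $e\leq e_0$. If $e>e_0$, then $s>s_0$, and \eqref{eq:side} gives $e-\pi\leq\pi-s_0\leq|y|$.

Suppose that at least two defects are assigned. By Lemma~\ref{lem:occ}, their final occurrences of $y$ all lie in one part of $S$ that has a period $q\leq|y|$. Extend this part to the left for as long as it keeps period $q$, and let $p$ be the position where it then starts. The longest suffix of $S[0,e)$ with period $q$ has length $e-p$. Let $h\leq\infty$ be the length of the longest suffix of $Z$ with period $q$. Both suffixes end in $y$, so they agree as far as the shorter one reaches. There are three cases.

\emph{Case (i)}. If $e-p=h$, then $e$ is determined.

\emph{Case (ii)}. If $e-p<h$, the longest common suffix of $Z$ and $S[0,e)$ is $S[p,e)$. Thus $s=p-1$ is determined.

\emph{Case (iii)}. If $e-p>h$, the longest common suffix has length $h$. The defect is then the unique word of length $h+1$ that has period $q$ and ends in $y$.

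Each case admits at most one defect.
\end{proof}

\begin{lemma}\label{lem:cover}
If there are $D$ defects, then $\chi(w')\leq\chi(w)+16D$.
\end{lemma}
\begin{proof}
By symmetry it suffices to find $\chi_R(w)+8D$ words such that every right branch of $w'$ is a suffix of one of them.

We first build a set $\Omega$ of at most $4D$ words that accounts for the new right branches. Let $\mu$ be a defect, with occurrences $S[s_i,e_i)$ for $i=1,\dots,k$, listed from left to right. Put $S[0,e_1)$ and $S[0,e_k)$ in $\Omega$. All these occurrences cover $\pi$. So if $k\geq2$, Lemma~\ref{lem:occ} shows that they are spaced at a constant distance $q$ and lie in a maximal part $S[p,j)$ with period $q$. In that case, if $j<|S|$, also put $S[0,j+1)$ and $S[0,j-q+1)$ in $\Omega$.

Let $uc$ be a right branch of $w'$, and let $d\neq c$ be another right letter of $u$ in $w'$.

\emph{Case (i): $u$ is old and $uc$ is new.} The shortest new suffix of $uc$ is a defect $\mu$, so $uc$ is a suffix of some $S[0,e_i)$. If $i=1$, we are done. Otherwise this occurrence of $uc$ starts after $s_{i-1}$, because $u$ does not contain $\mu$. It therefore lies in $S[p,j)$, and shifting it by $(k-i)q$ shows that $uc$ is a suffix of $S[0,e_k)$.

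\emph{Case (ii): $u$ is new.} Then $u$ contains a defect $\mu$. Take occurrences of $uc$ and $ud$ in $S$. The two copies of $u$ contain corresponding copies of $\mu$, so they are at distance $lq$ for some $l\geq1$. Compare the letters at distance $lq$, moving outwards from these copies of $\mu$.

To the right, the first mismatch occurs exactly when the later position reaches $j$. Since $c\neq d$, we have $j<|S|$, and the later copy of $u$ ends just before $j$. Together with its next letter it is a suffix of $S[0,j+1)$. To the left, there is a mismatch at position $p-1$ unless $p=0$. So the earlier copy of $u$, together with its next letter, lies in $S[p,j)$. Shifting it by $(l-1)q$ makes it a suffix of $S[0,j-q+1)$. One of these two words is $uc$.

\emph{Case (iii): $uc$ is old.} If $uc$ is a right branch of $w$, it is a suffix of one of the $\chi_R(w)$ maximal ones. Otherwise $c$ is the only right letter of $u$ in $w$, and $ud$ is new. By Case~(i), $ud$ is a suffix of some $Ud\in\Omega$. Let $o$ be the longest old suffix of $U$. Then $o$ ends in $u$, so its only right letter in $w$ is $c$, and $uc$ is a suffix of $oc$. The word $oc$ is determined by $Ud$, so at most $4D$ further words are needed.
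\end{proof}

\begin{theorem}\label{thm:edit}
Let $w$ have length $n$, $\sigma$ distinct letters, and $r=r(w)$. If a nonempty word $w'$ is obtained from $w$ by one edit, then
\[
\chi(w')\leq49\chi(w)+16\qquad\text{and}\qquad r(w')\leq400\,r\Bigl(\log_\phi\frac{\sigma n}{r}+4\Bigr).
\]
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:defects} and~\ref{lem:cover} give the first inequality. With Lemma~\ref{lem:lower} it yields $\chi(w')\leq196r$. The word $w'$ has length at most $2n$ and at most $2\sigma$ distinct letters. Theorem~\ref{thm:main} with $m=196r$ now gives $r(w')\leq392r(\log_\phi(\sigma n/r)+4)+1$.
\end{proof}

\begin{corollary}\label{cor:all}
Consider any one of the following operations: reversal, reordering of the alphabet, or one edit. The largest factor by which it multiplies $r(w)$, over all words $w$ of length at most $n$, is $\Theta(\log n)$.
\end{corollary}
\begin{proof}
The upper bounds are Corollary~\ref{cor:rev} and Theorem~\ref{thm:edit}, since $\sigma\leq r$. The lower bounds are Lemma~\ref{lem:fib} for reversal and edits, and parts (ii) and (iii) of Lemma~\ref{lem:tree} for reordering.
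\end{proof}

\begin{remark}
The logarithms do not accumulate. Any fixed number of edits, combined with any reversals and reorderings, multiplies $\chi+1$ by at most a constant, and so multiplies $r$ by $O(\log n)$.
\end{remark}

\begin{remark}
We have not tried to optimize the constants. The words in Lemma~\ref{lem:tree} and Theorem~\ref{thm:opt} use growing alphabets, and we do not know whether the bound $O(r\log(2n/r))$ for binary words is optimal for every $r$.
\end{remark}

\section{Acknowledgement}

The golden split resembles the one in~\cite{Saari}, although no theorem of that paper is used. Several ingredients are borrowed. Counting the steps at which a weight drops by a constant factor is the heavy-path argument of Sleator and Tarjan~\cite{ST}; it was applied to runs in~\cite{KMP,KK}. The graphs in Lemma~\ref{lem:lower} are the extension graphs of~\cite{Berthe}. The number $\chi_R$ is the circular form of the size of a smallest suffixient set~\cite{DGLMP}, and Lemma~\ref{lem:lower} is a variant of inequalities in~\cite{DGLMP,NRU}. Lemma~\ref{lem:tree} rests on the bit-reversal permutation, as used by Wilber~\cite{Wilber}.

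\begin{thebibliography}{99}
\bibitem{AFI} T. Akagi, M. Funakoshi, and S. Inenaga. Sensitivity of string compressors and repetitiveness measures. \emph{Inform. and Comput.}~\textbf{291} (2023), 104999.
\bibitem{BGT} J. W. Bentley, D. Gibney, and S. V. Thankachan. On the complexity of BWT-runs minimization via alphabet reordering. In \emph{Proc. ESA 2020}.
\bibitem{Berthe} V. Berth\'e, C. De Felice, F. Dolce, J. Leroy, D. Perrin, C. Reutenauer, and G. Rindone. Acyclic, connected and tree sets. \emph{Monatsh. Math.}~\textbf{176} (2015), 521--550.
\bibitem{BW} M. Burrows and D. J. Wheeler. A block-sorting lossless data compression algorithm. Technical Report 124, Digital Equipment Corporation, 1994.
\bibitem{DGLMP} L. Depuydt, T. Gagie, B. Langmead, G. Manzini, and N. Prezza. Suffixient sets. Preprint, arXiv:2312.01359.
\bibitem{FW} N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.}~\textbf{16} (1965), 109--114.
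\bibitem{GNP} T. Gagie, G. Navarro, and N. Prezza. Fully functional suffix trees and optimal text searching in BWT-runs bounded space. \emph{J. ACM}~\textbf{67}(1) (2020), Article 2.
\bibitem{GILPST} S. Giuliani, S. Inenaga, Zs. Lipt\'ak, N. Prezza, M. Sciortino, and A. Toffanello. Novel results on the number of runs of the Burrows--Wheeler-transform. In \emph{Proc. SOFSEM 2021}, 249--262.
\bibitem{GILRSU} S. Giuliani, S. Inenaga, Zs. Lipt\'ak, G. Romana, M. Sciortino, and C. Urbina. Bit catastrophes for the Burrows--Wheeler transform. In \emph{Proc. DLT 2023}, 86--99.
\bibitem{KMP} J. K\"arkk\"ainen, G. Manzini, and S. J. Puglisi. Permuted longest-common-prefix array. In \emph{Proc. CPM 2009}, 181--192.
\bibitem{KK} D. Kempa and T. Kociumaka. Resolution of the Burrows--Wheeler transform conjecture. In \emph{Proc. FOCS 2020}, 1002--1013.
\bibitem{Lothaire} M. Lothaire. \emph{Algebraic Combinatorics on Words}. Cambridge University Press, 2002.
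\bibitem{NRU} G. Navarro, G. Romana, and C. Urbina. Smallest suffixient sets as a repetitiveness measure. In \emph{Proc. SPIRE 2025}.
\bibitem{Saari} K. Saari. Lyndon words and Fibonacci numbers. \emph{J. Combin. Theory Ser. A}~\textbf{121} (2014), 34--44; arXiv:1207.4233.
\bibitem{ST} D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.}~\textbf{26} (1983), 362--391.
\bibitem{Wilber} R. Wilber. Lower bounds for accessing binary search trees with rotations. \emph{SIAM J. Comput.}~\textbf{18} (1989), 56--67.
\end{thebibliography}

\end{document}
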